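\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{bibrmk}{Bibliographical remark}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\wind}{\operatorname{wind}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof that the FK Interface of the Quantum Ising Model Converges to $\SLE_{16/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
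\maketitle

\begin{abstract}
We give a short proof of Li's theorem that the FK interface of the critical quantum Ising chain converges to $\SLE_{16/3}$. A single energy inequality yields both the convergence of the fermionic observable and the one crossing estimate that is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The quantum Ising chain is the spin system on $\Z$ with Hamiltonian
$$-\mu\sum_x\sigma^{(3)}_x\sigma^{(3)}_{x+1}-\lambda\sum_x\sigma^{(1)}_x,$$
where the $\sigma^{(j)}$ are Pauli matrices. Expanding its Gibbs operator produces a dependent percolation model on $\Z\times\R$, the FK-representation \cite{AKN,Ioffe}. In a domain with one wired and one free boundary arc, an interface separates the cluster of the wired arc from the dual cluster of the free arc. Li \cite{Li} identified its scaling limit. We state the result informally here, and precisely in Theorem \ref{thm:main}.

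\begin{thm*}[Li]
Let $(\Omega,a,b)$ be a bounded simply connected domain with two marked boundary points. As the mesh tends to zero, the critical FK interface of the quantum Ising model converges in law to chordal $\SLE_{16/3}$ in $(\Omega,a,b)$.
\end{thm*}

The model is the limit, as $\eps\to0$, of the classical FK-Ising model on $\delta\Z\times\eps\Z$. For a fixed ratio $\eps/\delta$ the classical interface converges to $\SLE_{16/3}$ \cite{Smirnov,CS,CDHKS}. Those proofs need the angles of the lattice to stay away from zero, so they do not allow the two limits to be exchanged. For this reason \cite{Li} rebuilds the theory on $\delta\Z\times\R$. It develops Brownian motion, the Green's function and its asymptotics, Harnack estimates and a Riesz representation. It then obtains RSW bounds by a second moment argument, in order to apply the tightness criterion of \cite{KS}.

We use none of these tools. We exchange the limits, by an argument that does not see the ratio $\eps/\delta$. Let $f$ be Smirnov's observable and $H=\Im\int f^2$. There are three observations.
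\begin{itemize}
\item The function $H$ is bounded and subharmonic, so one summation by parts bounds its Dirichlet energy. Since $|\nabla H|=|f|^2$, this makes $f$ precompact.
\item By Wirtinger's inequality, $H$ is subharmonic up to the free boundary, however rough it is. The same summation by parts then gives a lattice contour along which $H$ varies little. This determines the boundary values of the limit.
\item On a slightly modified graph, the probability of entering a fjord is at most the difference between the values of $H$ on its two walls. The same contour therefore gives the crossing estimate.
\end{itemize}
The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:prem} defines the models, lists the general results we quote, and reduces the theorem to flattened lattices.
\item Section \ref{sec:energy} proves the energy estimates.
\item Section \ref{sec:obs} establishes the local properties of the observable.
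\item Section \ref{sec:cvg} proves the convergence of the observable, the crossing estimate and the main theorem.
\end{itemize}

\begin{bibrmk}
The observable, its s-holomorphicity, the function $H$ and its subharmonicity are due to Smirnov \cite{Smirnov} and Chelkak--Smirnov \cite{CS}. Semi-discrete versions are in \cite{Bjornberg,Li,LM}. We reprove what we use. Lemma \ref{lem:sub} is a form of the subharmonicity lemma and boundary modification trick of \cite{CS}, and the quadratic form in its proof is an antiperiodic relative of the one in \cite{Izm}. Reading crossing probabilities off the boundary values of $H$ also goes back to \cite{CS}. RSW bounds for the quantum model were proved in \cite{Li}, following \cite{DHN}, and again in \cite{DLM,Mahfouf}.

Energy methods without angle conditions are used for discrete harmonic functions in \cite{GJN,BP}, and integral bounds on $f$ in terms of $H$ appear in \cite{Park}. Section \ref{sec:driving} follows the martingale method of \cite{LSW,CDHKS}. We pass from driving functions to curves by the model-independent theorem of Sheffield and Sun \cite{SS}. Unlike \cite{KS}, it requires no estimate below the mesh size. The treatment of rough domains is in the spirit of \cite{GRS,Karrila}. What we believe to be new is the use of the energy of $H$ up to the boundary, and the resulting proofs of Propositions \ref{prop:obs} and \ref{prop:cross}.
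\end{bibrmk}

\section{Preliminaries}\label{sec:prem}

The letter $C$ denotes absolute constants. We write $|\cdot|$ for the length of an edge or the area of a set. Curves are compared in the uniform metric, modulo increasing reparametrization.

\subsection{Quantum Ising model and loop representation}

Vertical lines with abscissa in $\delta\Z$ are \emph{primal}, and those with abscissa in $\delta(\Z+\frac12)$ are \emph{dual}. A primal path consists of segments of primal lines and horizontal segments joining them; dual paths are defined likewise. A \emph{semi-discrete Dobrushin domain} $(\Omega_\delta,a_\delta,b_\delta)$ is a Jordan polygon bounded by a primal path (the \emph{wired arc}), a dual path (the \emph{free arc}), and two horizontal segments of length $\delta/2$ with midpoints $a_\delta$ and $b_\delta$.

Place Poisson points of intensity $1/(\sqrt2\,\delta)$ on the lines inside $\Omega_\delta$. They are \emph{death points} on primal lines and \emph{bridges} on dual lines. The horizontal parts of the wired and free arcs act as rows of bridges and of death points, respectively. Strands run vertically, halfway between neighbouring lines. When a strand reaches the height of a point on an adjacent line, it crosses that line and turns back. This produces loops and one \emph{interface} from $a_\delta$ to $b_\delta$. The critical FK-representation, normalized as in \cite{Li}, is the Poisson law reweighted by $\sqrt2^{\,\#\mathrm{loops}}$.

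\subsection{Flattened lattices}

Let $G$ be a finite plane graph, not necessarily connected, whose edges carry \emph{angles} $\theta_e\in[0,\pi/2]$. A \emph{corner} is a sector between consecutive edges at a vertex; it joins that vertex to a face. A configuration of open and closed edges determines the loops that separate open clusters from dual clusters. We orient them with the open cluster on the left. Each corner is crossed by exactly one loop. The FK-Ising model on $G$ gives a configuration the weight
\begin{equation}\label{eq:law}
\sqrt2^{\,\#\mathrm{loops}}\prod_{e\ \mathrm{open}}\sin\frac{\theta_e}2\prod_{e\ \mathrm{closed}}\sin\Big(\frac\pi4-\frac{\theta_e}2\Big).
\end{equation}
An edge of angle $\pi/2$ is always open, and giving an edge the angle $0$ amounts to deleting it. By Euler's formula this is a random-cluster measure with $q=2$. It is therefore stochastically increasing in every angle \cite[Chapter 3]{Grimmett}.

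For $0<\eps\le\delta$, let $\LL=\delta\Z+i\eps\Z$, with dual lattice $\LL^*=\LL+(\delta+i\eps)/2$. An edge $e$ and its dual $e^*$ are the diagonals of a rhombus, whose sides are the corners of $\LL$. We give $e$ the conductance $\mu_e=|e^*|/|e|$ and the angle $\theta_e=\arctan\mu_e$. Then
\begin{equation}\label{eq:geom}
|e||e^*|=\delta\eps,\qquad \theta_e\ge\frac{|e^*|}{2\delta},\qquad \sum_{e\ni u}\theta_e=\pi\quad\text{for every vertex }u.
\end{equation}

A \emph{discrete Dobrushin domain} $(D,a,b)$ is a Jordan polygon bounded by a path of $\LL$ (the wired arc), a path of $\LL^*$ (the free arc), and two corners with midpoints $a$ and $b$. After a reflection if necessary, the wired arc lies on the left when going from $a$ to $b$. An edge is \emph{inner} if its rhombus lies in $D$. The graph $G_0$ consists of the inner edges, with their lattice angles, and the edges of the wired arc, with angle $\pi/2$.

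The loop through $b$ goes around the outside of the wired arc and then crosses $D$ from $a$ to $b$. This second part is the interface $\gamma$. It passes through a sequence of half-rhombi, each with an open edge or dual edge as its base. In each we draw a smooth arc that joins the midpoints of the two corners perpendicularly, stays within $\eps$ of its chord, and crosses the other diagonal once. Thus $\gamma$ is simple and touches $\partial D$ only at its ends.

\subsection{Exploration}

One \emph{step} of $\gamma$ is the crossing of one half-rhombus. After $n$ steps let $U=U_n$ be $D$ minus the curve drawn so far. The tip and $b$ divide the boundary of $U$, in the sense of prime ends, into a \emph{wired side} and a \emph{free side}. We regard the tip and $b$ as belonging to both sides.

Obtain $G_n$ from $G_0$ by deleting the edges found closed and giving angle $\pi/2$ to the edges found open. The unexplored inner edges are \emph{active}. Let $S$ be the outer face of $G_n$, and $T$ the set of vertices joined to the wired arc by edges of angle $\pi/2$. The corner at the tip always joins $T$ to $S$. The following facts are then immediate by induction.
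\begin{enumerate}
\item[(D1)] Given the first $n$ steps, the configuration follows the model on $G_n$.
\item[(D2)] Every edge of angle $\pi/2$ has its ends in $T$. Every vertex of $T$ lies on the wired side, or is joined to it in $U$ by a segment of length at most $\delta$.
\item[(D3)] The bounded faces of $G_n$ are faces of $\LL$. At a vertex outside $T$, each of the four lattice edges is either active or \emph{missing} from $G_n$. A missing edge lies in $S$, and when followed from the vertex it runs in $U$ until it hits the free side. We call this piece of it a \emph{stub}.
\item[(D4)] Exchanging $\LL$ with $\LL^*$, and wired with free, gives a model of the same kind with the same interface, up to a reflection.
\end{enumerate}

\subsection{General tools}

We use two classical estimates on conformal maps \cite{Pom,Lawler}.
\begin{enumerate}
\item[(LA)] \emph{Length--area.} Let $\varphi$ be conformal on $\D$, let $\zeta\in\partial\D$ and $0<\rho<\rho'<1$. For some $s\in(\rho,\rho')$, the crosscut $\varphi(\D\cap\partial B(\zeta,s))$ has squared length at most $C|\varphi(\D\cap B(\zeta,\rho'))|/\log(\rho'/\rho)$.
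\item[(Be)] \emph{Beurling.} If $\varphi:\D\to U$ is conformal and $\Gamma$ is a path in $U$, then $(\diam\varphi^{-1}(\Gamma))^2\le C\diam\Gamma/\dist(\varphi(0),\partial U)$.
\end{enumerate}
We also use the standard facts on Loewner chains and SLE \cite{Lawler,RS}. A hull of small diameter has small capacity and a driving function of small oscillation. $\SLE_{16/3}$ is a continuous curve which almost surely avoids a given interior point and swallows it in finite time.

For a curve $\gamma$ crossing $\D$ and avoiding $x\in\D$, let $V$ be its radial Loewner driving function seen from $x$, defined on a finite interval $[0,s]$. For two such curves put
$$d_x(\gamma,\gamma')=|s-s'|+\sup_t|V(t\wedge s)-V'(t\wedge s')|.$$

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.6]{SS}}]\label{thm:SS}
Let $\kappa<8$. Let $\gamma^j$ be random simple curves from $-1$ to $1$ in $\D$, touching $\partial\D$ only at their ends and avoiding a countable dense set $\mathcal X\subset\D$. Suppose that for every $x\in\mathcal X$ the curves $\gamma^j$ and their time reversals converge in law for $d_x$ to $\SLE_\kappa$, from $-1$ to $1$ and from $1$ to $-1$ respectively. Then $\gamma^j$ converges in law to $\SLE_\kappa$ in the uniform metric.
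\end{thm}

\subsection{Main result}

Let $\Omega$ be bounded and simply connected, and let $\psi:\D\to\Omega$ be a conformal map sending $-1$ and $1$ to two given prime ends $a$ and $b$. We consider Dobrushin domains $(\Omega_\delta,a_\delta,b_\delta)$, contained in a fixed disc, that converge to $(\Omega,a,b)$ in the Carath\'eodory sense. This means that there are conformal maps $\psi_\delta:\D\to\Omega_\delta$, with $\psi_\delta(-1)=a_\delta$ and $\psi_\delta(1)=b_\delta$, that converge to $\psi$ locally uniformly. For convergence in the Euclidean metric we use two further conditions.
\begin{enumerate}
\item[(H1)] $|\Omega_\delta|\to|\Omega|$.
\item[(H2)] For each $r>0$ there is a point of $\Omega$ which, for all small $\delta$, is joined to $a_\delta$ in $\Omega_\delta$ by a path of diameter at most $r$. The same holds for $b_\delta$.
\end{enumerate}
Condition (H1) is automatic when $\Omega_\delta\subset\Omega$, as in \cite{Li}. Condition (H2) says that the marked points are not at the bottom of long fjords. It is necessary for part (ii) below, because the two ends of a convergent interface supply the required paths. No regularity of $\partial\Omega$ is assumed.

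\begin{thm}\label{thm:main}
Let $\gamma_\delta$ be the interface of the critical quantum Ising model in semi-discrete domains $(\Omega_\delta,a_\delta,b_\delta)$ as above.
\begin{enumerate}
\item[(i)] The curve $\psi_\delta^{-1}(\gamma_\delta)$ converges in law to chordal $\SLE_{16/3}$ in $(\D,-1,1)$.
\item[(ii)] Under (H1) and (H2), $\gamma_\delta$ converges in law to chordal $\SLE_{16/3}$ in $(\Omega,a,b)$.
\end{enumerate}
\end{thm}

In (ii) the limit is the image under $\psi$ of the curve in (i), extended by continuity to the times at which that curve is on $\partial\D$. The existence of this extension is part of the statement. We deduce Theorem \ref{thm:main} from its discrete version.

\begin{thm}\label{thm:discrete}
The same conclusions hold for discrete Dobrushin domains in $\delta\Z+i\eps\Z$, for any choice of $\eps=\eps(\delta)\in(0,\delta]$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
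Fix $\delta$. For small $\eps$, rounding the heights of the horizontal sides of $\Omega_\delta$ gives a discrete Dobrushin domain $D^\eps$. Its boundary converges uniformly to that of $\Omega_\delta$. By Rad\'o's theorem \cite[Theorem 2.11]{Pom}, its suitably normalized conformal map converges to $\psi_\delta$ uniformly on $\overline\D$.

Call an inner edge \emph{marked} if it is horizontal and open, or vertical and closed. Without the loop factor in \eqref{eq:law}, the marks are independent with odds asymptotic to $\eps/(\sqrt2\,\delta)$. They therefore converge to the Poisson bridges and death points. The Poisson points almost surely have distinct heights, so in a suitable coupling the loops converge and their number is eventually constant. The loop factor is at most a constant times $\sqrt2^{\,\#\mathrm{marks}}$, hence uniformly integrable.

Thus the discrete interface converges in law to $\gamma_\delta$ as $\eps\to0$, both in the plane and in the disc. Choose $\eps(\delta)$ so that the conformal maps, the areas and these laws are all within $\delta$ of their limits. The domains $D^{\eps(\delta)}$ inherit the hypotheses, and Theorem \ref{thm:discrete} applies.
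\end{proof}

From now on we work on $\LL$. All estimates are uniform in $\eps\le\delta$.

\section{Energy estimates}\label{sec:energy}

Fix a set of edges of $\LL$, called active. For an active edge $e=uv$ write $\nabla_eg=g(v)-g(u)$, and let $\Delta g(u)=\sum_v\mu_{uv}(g(v)-g(u))$, summed over the active edges at $u$. For real $g$ and finitely supported $\eta$, summation by parts gives the Caccioppoli identity
\begin{equation}\label{eq:cacc}
\sum_e\mu_e\big(\nabla_e(\eta g)\big)^2+\sum_u\eta(u)^2g(u)\Delta g(u)=\sum_{e=uv}\mu_e\,g(u)g(v)(\nabla_e\eta)^2 .
\end{equation}
Since $\mu_e|e|^2=\delta\eps$, the energy $\sum\mu_e(\nabla_eg)^2$ is $\delta\eps$ times the sum of the squared difference quotients of $g$. This is why the ratio $\eps/\delta$ plays no role.

\subsection{Harmonic functions}

\begin{lem}\label{lem:harm}
Let all edges in an open set $O$ be active, and let $g_\delta$ satisfy $\Delta g_\delta=0$ in $O$. If $\delta\eps\sum|g_\delta|^2$ is bounded on compact subsets of $O$ as $\delta\to0$, then $g_\delta$ and its difference quotients of every order are locally uniformly bounded.
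\end{lem}

\begin{proof}
With a smooth cutoff $\eta$, \eqref{eq:cacc} gives the same local $L^2$ bound for the first difference quotients. These are harmonic, so the bound extends to all orders. Finally, a value of $\eta g_\delta$ is $\delta\eps$ times the sum, over a quadrant, of its mixed second difference quotient. This bounds $g_\delta$ locally, and the same argument applies to its difference quotients.
\end{proof}

\subsection{Subharmonic functions near the boundary}

Let $H$ take values in $[0,2]$, and let $X$ be a set of vertices. Suppose that each non-active edge $e$ at each $u\in X$ carries a number $J(u,e)\ge0$, and that
\begin{equation}\label{eq:sub}
\Delta H(u)\ge\sum_{e\ni u\text{ non-active}}\theta_eJ(u,e),\qquad u\in X.
\end{equation}
One should think of $J$ as the jump from $H(u)$ to a boundary value. Applying \eqref{eq:cacc} to $g=1+H\in[1,3]$ gives, for every $\eta$ supported in $X$,
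\begin{equation}\label{eq:energy}
\sum_{e:\ \eta=1\text{ on }e}\mu_e(\nabla_eH)^2+\sum_{(u,e):\ \eta(u)=1}\theta_eJ(u,e)\le9\sum_e\mu_e(\nabla_e\eta)^2 .
\end{equation}

Fix a vertex as centre, and let $N(z)$ be the $\ell^\infty$ distance from it. Let $\Gamma_t$ be the boundary of the largest lattice rectangle in $\{N\le t\}$. The \emph{variation} $\Var(t)$ is the sum of $|\nabla_eH|$ over the active edges $e\subset\Gamma_t$ with ends in $X$, plus the sum of $J(u,e)$ over $u\in X$ and the non-active edges $e\subset\Gamma_t$ at $u$.

\begin{lem}[A contour of small variation]\label{lem:contour}
Let $\delta\le r\le R/100$. Suppose that $X$ lies in the annulus $\{r\le N\le R\}$, and that no active edge joins $X$ to the rest of this annulus. Let $A$ be $\delta\eps$ times the number of active edges with both ends in $X$. Then for some $t\in[2r,R/2]$,
$$\Var(t)\le C\min\Big\{\frac1{\log(R/r)},\ \frac A{R^2}\Big\}.$$
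\end{lem}

\begin{proof}
Let $\chi$ equal $0$ on $[0,2r]$ and $5$ on $[R/2,\infty)$, and be affine either in $\log t$ or in $t$ in between. In both cases $\delta\chi'\le1$. Let $m_e$ be the supremum of $\chi'$ within distance $\delta$ of the values of $N$ on $e$. Put $M=\delta\eps\sum m_e^2$, summed over the active edges with both ends in $X$. The first choice of $\chi$ gives $M\le C/\log(R/r)$, and the second gives $M\le CA/R^2$.

Take $\eta=\min\{\chi(N),1,5-\chi(N)\}$ on $X$, and $\eta=0$ elsewhere. The right side of \eqref{eq:energy} is at most $9M$. If $\chi(t)\in[2,3]$, then $\eta=1$ on $X\cap\Gamma_t$. A given edge $e$ lies in $\Gamma_t$ for a set of $t$ of measure at most $|e^*|$. Hence
$$\int_{2\le\chi\le3}\Var(t)\chi'(t)\,dt\le\sum|e^*|m_e|\nabla_eH|+\sum|e^*|m_eJ(u,e),$$
where the sums range over the same terms as on the left of \eqref{eq:energy}. By Cauchy--Schwarz the first sum is at most $\sqrt{9M}\sqrt M$. By \eqref{eq:geom} we have $|e^*|m_e\le2\theta_e$, so the second sum is at most $18M$. The integral is an average, so $\Var(t)\le21M$ for some $t$.
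\end{proof}

\section{Observable on flattened lattices}\label{sec:obs}

\subsection{Definition and local relation}

Let $G$ be any finite plane graph with angles. Draw its loops smoothly, so that each corner is crossed at a fixed point and in a fixed direction. Choose a corner $b$, the \emph{root}, and let $\gamma_b$ be the loop through it. Set
$$F(c)=\mathbb E\big[\mathbf 1_{c\in\gamma_b}\,e^{\frac i2\wind(c,b)}\big],$$
where $\wind(c,b)$ is the rotation of $\gamma_b$ from $c$ forward to $b$. Then $F(b)=1$ and $|F(c)|\le\mathbb P(c\in\gamma_b)$. The rotation is deterministic modulo $2\pi$, so $F(c)$ lies on a line that depends only on the drawing.

At an edge $e=uu'$, loops enter through corners $i_1,i_2$ and leave through corners $o_1,o_2$, with $i_1,o_1$ at $u$. If $e$ is closed, they join $i_1$ to $o_1$ and $i_2$ to $o_2$. If $e$ is open, they join $i_1$ to $o_2$ and $i_2$ to $o_1$. Let $\lambda_{jk}=e^{i\alpha/2}$, where $\alpha$ is the rotation of the arc from $i_j$ to $o_k$. A simple loop has rotation $\pm2\pi$, hence phase $-1$. Switching $e$ changes the number of loops by one, so $\lambda_{11}\lambda_{22}=-\lambda_{12}\lambda_{21}$.

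\begin{lem}\label{lem:rel}
Write $\theta=\theta_e$, and read $F(b)$ as $-1$ when $b$ is an entering corner. Then
\begin{equation}\label{eq:rel}
\begin{aligned}
F(i_1)&=\lambda_{11}\cos\theta\,F(o_1)+\lambda_{12}\sin\theta\,F(o_2),\\
F(i_2)&=\lambda_{21}\sin\theta\,F(o_1)+\lambda_{22}\cos\theta\,F(o_2).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Pair the configurations that differ only at $e$, and consider a pair in which $\gamma_b$ visits $e$. The statement is invariant under exchanging the indices $1$ and $2$. It is also invariant under exchanging $o_1$ with $o_2$, open with closed, and $\theta$ with $\pi/2-\theta$. So we may assume that $\gamma_b$, started at $b$, first enters at $i_1$ and last leaves at $o_1$. An outside strand then leads from $o_2$ to $i_2$, with phase $-1/\lambda_{22}$.

Up to a common factor, the open configuration has weight $\sin\frac\theta2$. The closed one has an extra loop, and weight $\sqrt2\sin(\frac\pi4-\frac\theta2)=\cos\frac\theta2-\sin\frac\theta2$. Together they contribute to $(F(i_1),F(i_2),F(o_1),F(o_2))$ a multiple of
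$$\Big(\lambda_{11}\cos\tfrac\theta2,\ \ \lambda_{21}\sin\tfrac\theta2,\ \ \cos\tfrac\theta2,\ \ -\tfrac{\lambda_{21}}{\lambda_{22}}\sin\tfrac\theta2\Big).$$
For this vector, \eqref{eq:rel} reduces to the subtraction formulas for $\cos(\theta-\frac\theta2)$ and $\sin(\theta-\frac\theta2)$.
\end{proof}

\subsection{The primitive}

The matrix in \eqref{eq:rel} is unitary, so $|F(i_1)|^2+|F(i_2)|^2=|F(o_1)|^2+|F(o_2)|^2$. This is the consistency condition around $e$ for a function $H$ on vertices and faces such that
\begin{equation}\label{eq:H}
H(u)-H(w)=|F(c)|^2\in[0,1]\quad\text{whenever the corner $c$ joins $u$ to the face $w$.}
\end{equation}
On components of $G$ that do not contain the root, $F=0$ and $H$ is constant. We normalize $H$ to be $0$ on the face of the root, so it is $1$ at the vertex of the root. By \eqref{eq:rel}, $H$ is constant along edges of angle $\pi/2$.

In the graphs we use, some edges are active: they are edges of $\LL$ carrying their lattice angles. A vertex is \emph{regular} if it is not the vertex of the root and all its edges in $G$ are active. Each missing lattice edge $e$ at a regular vertex $u$ starts in a corner $c$ of $G$, and we put $J(u,e)=|F(c)|^2$.

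\begin{lem}\label{lem:sub}
Inequality \eqref{eq:sub} holds at every regular vertex $u$.
\end{lem}

\begin{proof}
If $u$ is isolated, both sides vanish. Otherwise list its corners counterclockwise as $c_0,\dots,c_k=c_0$. Multiply $F(c_j)$ by the phase of the small loop around $u$ from $c_0$ to $c_j$, and by one common unit constant. This gives real numbers $x_j$ with $x_k=-x_0$.

Let $e=uu'$ be the edge between $c_{j-1}=i_1$ and $c_j=o_1$, with angle $\theta$. By \eqref{eq:rel}, $|F(o_2)|=|x_{j-1}-x_j\cos\theta|/\sin\theta$. The corners $i_1$ and $o_2$ lie in the same face, so $H(u')-H(u)=|F(o_2)|^2-x_{j-1}^2$. Therefore
$$\mu_e\big(H(u')-H(u)\big)=\frac{(x_{j-1}^2+x_j^2)\cos\theta-2x_{j-1}x_j}{\sin\theta}=\int_0^\theta(q'^2-q^2),$$
where $q''=-q$, $q(0)=x_{j-1}$ and $q(\theta)=x_j$.

Concatenate these functions $q$ in order. For each missing edge $e$ in the corner $c_j$, insert the constant $x_j$ on an interval of length $\theta_e$. By \eqref{eq:geom} the result is a continuous function on $[0,\pi]$ with $q(\pi)=-q(0)$. Only odd frequencies occur in its Fourier series, which gives Wirtinger's inequality
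$$0\le\int_0^\pi(q'^2-q^2)=\Delta H(u)-\sum_e\theta_eJ(u,e).\qedhere$$
\end{proof}

Call a vertex or a face \emph{full} if it is surrounded by four active edges and does not belong to the root corner. Lemma \ref{lem:sub} shows that $H$ is subharmonic at full vertices. The same proof, run around a face, shows that $H$ is superharmonic at full faces. Consequently,
\begin{equation}\label{eq:max}
\max H\text{ is attained at a non-full vertex, and }\min H\text{ at a non-full face.}
\end{equation}

On $G_n$ we take the root at the endpoint $b$. Then $H=1$ on $T$ and $H(S)=0$. A non-full vertex is in $T$ or adjacent to $S$, and a non-full face is $S$ or adjacent to $T$. So \eqref{eq:H} and \eqref{eq:max} give $0\le H\le1$. The duality (D4) exchanges vertices with faces and $H$ with $1-H$.

\subsection{Holomorphicity}

Consider $G_n$ at distance more than $3\delta$ from $\partial U$. Let $\ell$ be the length of a corner. Loops cross the corner $c=(u,w)$ in the direction $d_c=(u-w)/(i\ell)$, so $F(c)/\sqrt{d_b}$ lies on the line $d_c^{-1/2}\R$. For an edge $e$, identified with its midpoint, define
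$$f(e)=\frac{F(o_1)+F(o_2)}{\sqrt{2\ell d_b}}.$$
Opposite corners of a rhombus have orthogonal lines. Here $\lambda_{11}=\lambda_{22}=e^{i\theta}$ and $\lambda_{12}=\lambda_{21}=e^{i(\theta-\pi/2)}$. Thus \eqref{eq:rel} says that, for each of the four corners $c$ of $e$, the projection of $f(e)$ on $d_c^{-1/2}\R$ is $F(c)/\sqrt{2\ell d_b}$. This is s-holomorphicity, and it has two consequences.

First, $H(u)-H(w)=\ell|f(e)|^2+\Im\big(f(e)^2(u-w)\big)$ for these four corners. Hence
\begin{equation}\label{eq:grad}
H(v)-H(v')=\Im\big(f(e)^2(v-v')\big)\quad\text{for the two ends $v,v'$ of $e$ or of $e^*$.}
\end{equation}
Second, if $e$ and $e'$ share the corner $c$, then $(f(e)-f(e'))d_c=-\overline{f(e)-f(e')}$. Summing this around a vertex $v$ of $\LL$ or $\LL^*$ gives
\begin{equation}\label{eq:CR}
\frac{f(v+i\eps/2)-f(v-i\eps/2)}{\eps}=i\,\frac{f(v+\delta/2)-f(v-\delta/2)}{\delta}.
\end{equation}
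The midpoints of the horizontal edges form a translate of $\LL$, and so do those of the vertical edges. Applying \eqref{eq:CR} twice shows that $\Delta f=0$ on each of them.

\section{Uniform convergence theorem}\label{sec:cvg}

\subsection{Convergence of the observable}

Let $\Phi_U$ map $U$ conformally onto $\R\times(0,\pi)$, sending the tip to $-\infty$ and $b$ to $+\infty$. Then $\frac1\pi\Im\Phi_U$ is the harmonic measure of the wired side.

\begin{prop}\label{prop:obs}
Fix $d>0$. As $\delta\to0$, we have $f(e)^2-\frac1\pi\Phi_U'(e)\to0$, uniformly over all Dobrushin domains in a fixed disc, all stages of the exploration, and all $e$ with $\dist(e,\partial U)\ge d$. This remains true if the next edge to be met by the interface is active and is given an arbitrary angle in $[0,\pi/2]$.
\end{prop}

\begin{proof}
A modified edge is incident to both $T$ and $S$, so the proof that $0\le H\le1$ is unchanged. We no longer count it as active. Its ends are then not regular, but like the vertices of $T$ they are joined to the wired side by paths of diameter at most $2\delta$. Nothing else about it will matter.

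Take any sequence of such data with $\delta\to0$, and conformal maps $\varphi_\delta:\D\to U$ with $\varphi_\delta(0)=e$. Along a subsequence, $\varphi_\delta$ converges locally uniformly to a conformal map $\varphi:\D\to U_\infty$. We may also assume that the arcs corresponding to the wired sides converge to a closed arc $I\subset\partial\D$, possibly a point or the whole circle.

\emph{Interior.} Apply \eqref{eq:energy} and its dual with a smooth cutoff. By \eqref{eq:grad}, $\delta\eps\sum|f|^4$ is bounded on compact subsets of $U_\infty$. By Lemma \ref{lem:harm}, along a further subsequence $f$ converges locally uniformly, with its difference quotients, on the horizontal edges and on the vertical edges. The two limits agree, because $f(e)$ is determined by its projections at two opposite corners, and it shares these with edges of the other type. The limit $f_\infty$ is holomorphic by \eqref{eq:CR}. By \eqref{eq:grad} we may assume that $H$ converges to a harmonic function $h=\Im\int f_\infty^2$, and $0\le h\le1$.

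\emph{Boundary.} Let $\zeta_0\in\partial\D\setminus I$. By (Be) there is $R>0$ such that, for $\zeta\in\D$ near $\zeta_0$ and $\delta$ small, no path in $U$ of diameter at most $10R$ joins $\varphi_\delta(\zeta)$ to the wired side. Fix such a $\zeta$ and put $r=2\dist(\varphi(\zeta),\partial U_\infty)$, which tends to $0$ as $\zeta\to\zeta_0$. Centre $N$ at the vertex $u_0$ nearest to $\varphi_\delta(\zeta)$. Let $X_0$ be the set of vertices reached from $u_0$ by active edges within $\{N\le R\}$. They are all regular, and $J(u,\cdot)=H(u)$ on $X_0$ by (D3).

Lemma \ref{lem:contour}, applied to $X_0\cap\{N\ge r\}$, gives $t\in[2r,R/2]$ with $\Var(t)\le C/\log(R/r)$. For small $\delta$ the contour $\Gamma_t$ surrounds a point of $\partial U$, so it is not contained in $U$. Every vertex of $X_0\cap\Gamma_t$ is therefore joined along $\Gamma_t$ to a stub, and so $H\le\Var(t)$ at that vertex.

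Suppose the maximum of $H$ over $X_0\cap\{N\le t\}$ is positive and is attained off $\Gamma_t$. By \eqref{eq:sub}, that vertex has four active edges and its neighbours also attain the maximum. So the maximum is attained on $\Gamma_t$, and $H(u_0)\le\Var(t)$. Thus $h(\varphi(\zeta))\le C/\log(R/r)$, which tends to $0$ as $\zeta\to\zeta_0$.

By duality, $h\circ\varphi$ tends to $1$ at the interior points of $I$. Hence $h\circ\varphi$ is the harmonic measure of $I$, which is also the limit of $\frac1\pi\Im\Phi_U\circ\varphi_\delta$. Differentiating gives $f_\infty^2=\lim\frac1\pi\Phi_U'$ along the subsequence. Since the original sequence was arbitrary, the proposition follows.
\end{proof}

\subsection{Crossing property}

Let $\cC$ be a crosscut of $U$ with both ends on the same side. The component $P$ of $U\setminus\cC$ that borders only on this side is called a \emph{pocket}.

\begin{prop}\label{prop:cross}
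There is an absolute constant $C_0$ with the following property. Let $\max(\delta,\diam\cC)\le r$ and $R\ge C_0r$. Given the first $n$ steps, the probability $p$ that the rest of the interface visits a point of $P$ at distance more than $R$ from $\cC$ satisfies
$$p\le C\min\Big\{\frac1{\log(R/r)},\ \frac{|P|}{R^2}\Big\}.$$
\end{prop}

\begin{proof}
By duality we may assume that $P$ borders on the free side. Centre $N$ at a vertex within $\delta$ of $\cC$. By (D2), no vertex of $P$ with $N>3r$ belongs to $T$. Call a vertex of $P$ \emph{far} if $N>R/2$, and call its stubs far as well. If the event in the statement occurs, the vertex on the left of the interface at that moment is far and is connected to the wired arc. So we may assume that far vertices exist. Walking outwards along a lattice line, we see that each of them is joined through far vertices to a far stub.

\emph{A modified graph.} Fix a vertex $u_*$ of the wired arc. Obtain $G'$ from $G_n$ by giving angle $\pi/2$ to every edge between far vertices, and by prolonging every far stub to a new edge of angle $\pi/2$ ending at $u_*$. This is a plane graph: map $U$ conformally onto $\D$ and draw the prolongations outside $\D$.

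The far stubs cut the free side into arcs, which lie in consecutive faces $S_0,\dots,S_k$ of $G'$. All these faces are adjacent to $u_*$, and the two ends of $\cC$ lie in $S_0$ and $S_k$. At $u_*$ the new edges are flanked by two corners. Take the one in $S_0$ as the root, and let $c$ be the one in $S_k$.

For this root, $H(S_0)=0$, and $H=1$ on $T$ and at the far vertices. By \eqref{eq:H}, $0\le H(S_j)\le1$ for all $j$. Every non-full face is adjacent to a vertex where $H=1$. Every non-full vertex either has $H=1$ or is adjacent to some $S_j$. So \eqref{eq:max} gives $0\le H\le2$.

By monotonicity, $p$ is at most the probability in $G'$ that open edges of $G_n$ connect the wired arc to a far vertex. Such a connection, together with one new edge, contains an open circuit through $u_*$ that separates $c$ from the root. The loop through the root then misses $c$. Hence
\begin{equation}\label{eq:pH}
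p\le1-|F(c)|\le1-|F(c)|^2=H(S_k)-H(S_0).
\end{equation}

\emph{Crossing the pocket.} Let $X$ be the set of vertices of $P$ with $4r\le N\le R/4$. They are regular in $G'$. The rhombi of the active edges between them lie in $P$, so $A\le2|P|$. Lemma \ref{lem:contour} gives $t\in[8r,R/8]$ for which $\Var(t)$ satisfies the bound claimed for $p$.

The set $\Gamma_t\cap P$ is a finite union of crosscuts of $U$. If one of them contains vertices, it consists of two stubs and a path of active edges. The values of $H$ on the faces at its two ends then differ by at most its contribution to $\Var(t)$. If it contains no vertex, it does not meet $G'$, so its two ends lie in the same face.

Now follow the boundary of the component of $P\setminus\Gamma_t$ adjacent to $\cC$, from the end of $\cC$ in $S_0$ to the end in $S_k$. We alternate between these crosscuts, each used at most once, and arcs of the free side contained in $\{N\le t\}$. Such an arc meets no far stub, so it lies in a single face. Therefore $H(S_k)-H(S_0)\le\Var(t)$, and \eqref{eq:pH} completes the proof.
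\end{proof}

\subsection{Convergence of the driving function}\label{sec:driving}

We now work in the setting of Theorem \ref{thm:discrete}, with $\kappa=16/3$. Let $\phi_\delta$ be $\psi_\delta^{-1}$ followed by a fixed M\"obius map from $(\D,-1,1)$ to $(\mathbb H,0,\infty)$. Let $g_t$ and $W_t$ be the Loewner maps and driving function of $\phi_\delta(\gamma_\delta)$, and let $t_n$ be the capacity time after $n$ steps.

\begin{prop}\label{prop:driving}
As $\delta\to0$, $W$ converges in law, locally uniformly, to $\sqrt\kappa$ times a standard Brownian motion.
\end{prop}

\begin{proof}
Fix $K$, let $\tau=K\wedge\inf\{t:|W_t|=K\}$, and stop the exploration at the first $n$ with $t_n\ge\tau$. Up to time $\tau$ the hull stays in a half-disc that depends only on $K$. Each step has diameter at most $\delta$. By (Be), the duration of a step and the oscillation of $W$ during it are therefore uniformly $o(1)$.

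Take $y$ large, and let $e$ be the edge nearest to $\phi_\delta^{-1}(iy)$. The value $f_n(e)$ of the observable of $G_n$ is a martingale, by (D1). We have $\Phi_{U_n}=\log(g_{t_n}\circ\phi_\delta-W_{t_n})$. By Proposition \ref{prop:obs}, a deterministic multiple $\xi_n$ of $f_n(e)$ satisfies $\xi_n^2=M_{t_n}^2+o(1)$, where
$$M_t=\Big(\frac{iy\,g_t'(iy)}{g_t(iy)-W_t}\Big)^{1/2}=1-\frac{iW_t}{2y}-\frac{3W_t^2-16t}{8y^2}+O_K(y^{-3}).$$

Choose the sign so that $\xi_0$ is near $1$. The sign cannot change later. Indeed, if the next edge is not active, then $\xi_{n+1}=\xi_n$. If it is active, let its angle run through $[0,\pi/2]$. The observable moves continuously between the two possible values of $\xi_{n+1}$, passing through $\xi_n$, and by Proposition \ref{prop:obs} its square stays near $1$. Thus $\xi_n=M_{t_n}+o(1)$.

The martingales $-2y\Im\xi_n$ and $\frac83y^2(1-\Re\xi_n)$ differ from $W_{t_n}$ and $W_{t_n}^2-\kappa t_n$ by $O_K(1/y)+o(1)$. Let $y\to\infty$ slowly as $\delta\to0$. Optional stopping gives, uniformly over stopping times $\sigma\le\sigma'\le\tau$,
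$$\mathbb E[W_{\sigma'}-W_\sigma\mid\mathcal F_\sigma]=o(1),\qquad
\mathbb E[(W_{\sigma'}-W_\sigma)^2-\kappa(\sigma'-\sigma)\mid\mathcal F_\sigma]=o(1).$$
In particular, $W_{(\sigma+h)\wedge\tau}-W_\sigma\to0$ in probability as $\delta,h\to0$. This is Aldous's tightness criterion \cite{Aldous}. Every subsequential limit of $(W_{t\wedge\tau},\kappa(t\wedge\tau))$ consists of a continuous martingale and its quadratic variation. Also $\mathbb P(\tau\le t)\le(\kappa t+o(1))/K^2$ for $t<K$. Letting $K\to\infty$, we conclude by L\'evy's characterization.
\end{proof}

\subsection{Conclusion: proof of the main theorem}

It remains to prove Theorem \ref{thm:discrete}. We work along an arbitrary sequence $\delta\to0$ and write $\hat\gamma_\delta=\psi_\delta^{-1}(\gamma_\delta)$.

\begin{proof}[Proof of (i)]
We check the hypothesis of Theorem \ref{thm:SS}. There are only countably many possible curves $\hat\gamma_\delta$, each of zero area, so we can choose $\mathcal X$ to avoid all of them. Up to a reflection, the reversed interface is the interface of another Dobrushin domain. It is therefore enough to treat the forward direction.

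Couple the driving functions so that they converge almost surely. Let $x\in\mathbb H$ correspond to a point of $\mathcal X$, and put $Z_t=g_t(x)-W_t$. Until $x$ is swallowed, the radial capacity and radial driving function seen from $x$ are
$$s_t=4\int_0^t\frac{\sin^2\arg Z_u}{|Z_u|^2}\,du,\qquad V_t=\mathrm{const}+2\arg Z_t-\arg g_t'(x).$$
For the limiting SLE, $(s_t,V_t)$ has a finite limit at the swallowing time $\tau_x$. The discrete pairs $(s,V)$ converge to this pair uniformly on compact subintervals of $[0,\tau_x)$. Moreover $\int_0^{\tau_x}|Z|^{-2}=\infty$, because $\partial_t\log\Im Z=-2|Z|^{-2}$ and $Z\to0$. Since $s$ stays bounded, $\sin\arg Z$ takes arbitrarily small values before $\tau_x$. So the first time $\sigma_\beta$ at which it is at most $\beta$ satisfies $\sigma_\beta<\tau_x$, and $\sigma_\beta\uparrow\tau_x$ as $\beta\to0$.

Let $n$ be the first step at which the discrete curve has $\sin\arg Z\le2\beta$. Then $t_n\le\sigma_\beta+o(1)$. To obtain convergence for $d_x$, it suffices to show that the oscillation of the discrete pair $(s,V)$ after $t_n$ tends to $0$ in probability, as $\delta\to0$ and then $\beta\to0$.

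Let $z=\phi_\delta^{-1}(x)$. The capacity $s_{t_n}$ is at most the final capacity of the SLE plus $o(1)$. By Koebe's theorem, $\dist(z,\partial U_n)$ is thus bounded below in probability, uniformly in $\beta$. Map $U_n$ onto $\D$, sending $z$ to $0$. One of the two sides becomes an arc of length $O(\beta)$. By (LA), this side is separated from $z$ by a crosscut $\cC$ whose image has diameter at most $2\sqrt\beta$, and whose length is at most some $r=r(\beta)$ tending to $0$ with $\beta$.

The component $P$ of $U_n\setminus\cC$ containing $z$ is a pocket. Apply Proposition \ref{prop:cross} with $R=\sqrt r$. With probability tending to $1$, every later point of the interface is either outside $P$ or joined to $\cC$ by a piece of the interface of diameter at most $3R$. By (Be), the image in $\D$ of the rest of the interface then has small diameter. Its radial capacity and the oscillation of its driving function are therefore small, as required.
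\end{proof}

\begin{proof}[Proof of (ii)]
We first show that $\psi_\delta$ is equicontinuous along the interface. Fix $\beta>0$ and put $r=\beta/(2C_0)$. By (H1), the area of $\psi_\delta(\{|\zeta|>1-8\rho\})$ converges as $\delta\to0$ to a number $\alpha(\rho)$, and $\alpha(\rho)\to0$ as $\rho\to0$.

Take equally spaced points of $\partial\D$, with spacing between $\rho/2$ and $\rho$, and discard those within $4\rho$ of $\pm1$. Around each remaining point choose a disc with radius in $(3\rho,4\rho)$. Around each of $\pm1$ choose a disc with radius in $(7\rho,8\rho)$. These discs $B$ have bounded overlap. By (LA), for $\rho$ small and then $\delta$ small, we can choose the radii so that every crosscut $\psi_\delta(\D\cap\partial B)$ has length at most $r$.

The regions $\psi_\delta(\D\cap B)$ are pockets of $\Omega_\delta$, except the two at $a_\delta$ and $b_\delta$. By (H2), for small $\rho$ the crosscut around $a_\delta$ is joined to $a_\delta$ by a simple path of diameter at most $r$. This path splits the region into two pockets, each cut off by a crosscut of diameter at most $2r$. We do the same at $b_\delta$.

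Apply the area bound of Proposition \ref{prop:cross}, with $R=\beta$, to all these pockets and add the results. Outside an event of probability $C\alpha(\rho)/\beta^2+o(1)$, the part of $\gamma_\delta$ in each region has diameter at most $3\beta$. Choose $\rho$ so that this probability is less than $\beta$.

Two points of $\overline\D$ at distance at most $\rho$, one of which has modulus at least $1-\rho$, lie in a common disc $B$. On $\{|\zeta|\le1-\rho\}$ the maps $\psi_\delta$ are equicontinuous. Hence there is $\rho'>0$ such that, for small $\delta$ and with probability at least $1-\beta$,
\begin{equation}\label{eq:equi}
\zeta,\zeta'\in\hat\gamma_\delta,\quad|\zeta-\zeta'|\le\rho'\quad\Longrightarrow\quad|\psi_\delta(\zeta)-\psi_\delta(\zeta')|\le3\beta .
\end{equation}

By (i), we may couple and parametrize the curves so that $\hat\gamma_\delta$ converges uniformly, almost surely, to an $\SLE_{16/3}$ curve $\hat\gamma$. The times at which $\hat\gamma$ lies in the open disc are dense. At each of them $\gamma_\delta=\psi_\delta\circ\hat\gamma_\delta$ converges to $\psi\circ\hat\gamma$. Comparing with a finite net of such times, \eqref{eq:equi} shows that $(\gamma_\delta)$ is Cauchy in probability for the uniform norm. Its limit is a continuous curve that extends $\psi\circ\hat\gamma$. This is chordal $\SLE_{16/3}$ in $(\Omega,a,b)$.
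\end{proof}

\end{document}
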